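\documentclass{amsart}
\usepackage{amssymb,amsmath}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\rge}{rge}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\OB}{OB}
\DeclareMathOperator{\mc}{mc}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Col}{Col}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\res}{\mathbin{\restriction}}
\newcommand{\cat}{{}^\frown}
\newcommand{\dn}[1]{_{\downarrow #1}}
\newcommand{\up}[1]{_{\uparrow #1}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coll}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\title[The successor and the power of a singular cardinal]{The successor and the power of a singular limit of supercompact cardinals}
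\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Assume GCH, and let $\kappa$ be a singular limit of supercompact cardinals, of cofinality $\eta$.
We determine all pairs $(\mu,\theta)$ for which some forcing extension keeps $\kappa$ a strong limit cardinal of cofinality $\eta$ and satisfies $\kappa^+=\mu$ and $2^\kappa=\theta$.
Every such pair is realized by a forcing that preserves all cardinals from $\mu$ on.
If $\eta$ is uncountable and the old successor of $\kappa$ is collapsed, the forcing also collapses cardinals below $\kappa$.
We prove that this cannot be avoided in general.
\end{abstract}

\maketitle

\section{introduction}

At a singular strong limit cardinal $\kappa$, the {\em Singular Cardinal Hypothesis} predicts that $2^\kappa=\kappa^+$.
Gitik \cite{gitik2019} used overlapping extenders to violate it, without collapsing cardinals, at a cardinal that has uncountable cofinality already in the ground model.
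Jirattikansakul \cite{jir2021} found a supercompact version of this forcing.
The starting point there is GCH and a Woodinized supercompact cardinal, which is the same thing as a Vop\v{e}nka cardinal \cite{perlmutter}.
Below it one finds a singular cardinal $\kappa$ and, for regular $\lambda>\kappa$, a coherent sequence of extenders $E_\alpha$.
In the extension $\lambda^+$ is the successor of $\kappa$, the larger cardinals are preserved, and $2^\kappa$ is either $\sup_\alpha|j_{E_\alpha}(\lambda)|$ or its successor.
When $\cf(\kappa)>\omega$, an interval of cardinals is also collapsed above each limit of the critical points.

In this paper we remove the coherence assumption and obtain the full range of values.
Assume GCH, and let $\kappa$ be any singular limit of supercompact cardinals, of cofinality $\eta$.
We prove in Theorem \ref{char} that one can force $\kappa^+=\mu$ and $2^\kappa=\theta$, keeping $\kappa$ a strong limit cardinal of cofinality $\eta$, if and only if
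\begin{center}
$\mu>\kappa$ is regular, $\mu$ is not the successor of a cardinal of cofinality below $\eta$,\\ and $\cf(\theta)\geq\mu$.
\end{center}
The forcing is $\mu^+$-c.c.
Thus $\mu$ may be inaccessible or the successor of a singular cardinal, and $\theta$ may be singular or equal to $\mu$.

One would like, in addition, to preserve every cardinal below $\kappa$.
For $\eta=\omega$ we do so whenever this can be done without changing cofinalities below $\kappa$.
For uncountable $\eta$ we show that the desired statement is not provable.
It is consistent with our hypotheses that, for every regular $\lambda>\kappa$, any extension in which $\kappa$ is a strong limit of cofinality $\eta$ with successor $\lambda^+$ collapses unboundedly many cardinals below $\kappa$ (Theorem \ref{sharp}).
So the additional collapses in \cite{jir2021} cannot be removed by a better forcing.

Our forcing is a variant of those in \cite{gitik2019,jir2020,jir2021}, and the reflection of the lower part of a condition and the integration lemma come from these papers.
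The case $\mu=\kappa^+$ is essentially Gitik's theorem, which needs only strong extenders.
Objects and diagonal intersections are taken from Merimovich \cite{mer2011,mer2016}, who controls the successor and the power of a cardinal that is regular in the ground model and is singularized by the forcing.
As in \cite{mer2016}, a condition is a finite sequence of blocks, and an object carries a small copy of the earlier measures.
We use one index set at all coordinates, so that reflection merely renames indices, and no coherence is needed.
Other ways of collapsing the successor of a singular cardinal, among them the stationary tower, are discussed in \cite{aak}, and restrictions are proved in \cite{cummings1997,gitik2020}.
Our negative result combines Silver's counting argument \cite{silver} with a variant of Stewart's forcing for adding a Kurepa tree (see \cite{jech}).

We fix some notation.
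We write $q\leq p$ when $q$ is stronger than $p$, and a set of conditions is {\em open} if it is closed under extensions.
If $\dom(g)\subseteq\dom(f)$, then $f\oplus g$ is the function on $\dom(f)$ that agrees with $g$ on $\dom(g)$ and with $f$ elsewhere.
Compositions of functions are taken on the largest possible domain.
For a set $Y$ of functions, $Y\res\gamma=\{t\res\gamma:t\in Y\}$.
The paper is arranged as follows.

\begin{itemize}
\item Section \ref{systems} introduces systems of measures and their objects.
\item Section \ref{forcing} defines the forcing, and Section \ref{prikry} proves the strong Prikry property.
\item Sections \ref{cardinals} and \ref{power} compute the cardinals and the power of $\kappa$ in the extension.
\item Section \ref{below} shows that collapses below $\kappa$ can be unavoidable.
\item Section \ref{conclusion} states the main theorems and the questions that remain.
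\end{itemize}

\section{systems of supercompact measures}\label{systems}

We assume GCH in the ground model throughout.
Fix an infinite regular cardinal $\eta$ and an increasing sequence $\langle\kappa_\alpha:\alpha<\eta\rangle$ of supercompact cardinals with $\eta<\kappa_0$.
For $0<\alpha\leq\eta$ let $\bar\kappa_\alpha=\sup_{\beta<\alpha}\kappa_\beta$, and let $\kappa=\bar\kappa_\eta$.
Then $\bar\kappa_\alpha<\kappa_\alpha$ for $0<\alpha<\eta$.

\begin{defn}\label{system}
Let $0<\ell\leq\eta$. A {\em system of length $\ell$} is a triple
\[
\fs=\langle I,\langle\mu_\gamma:\gamma<\ell\rangle,\langle U_\gamma:0<\gamma<\ell\rangle\rangle
\]
with the following properties. Here $\fs\res\gamma$ is the triple obtained by restricting both sequences to $\gamma$.
\begin{enumerate}
\item The $\mu_\gamma$ form a non-decreasing sequence of regular cardinals, $\kappa_\gamma<\mu_\gamma$, and $\rho^{<\kappa_\gamma}<\mu_\gamma$ for all $\rho<\mu_\gamma$.
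\item $I$ is a set of ordinals disjoint from $\bar\kappa_\ell$, and $\cf(|I|)\geq\mu_\gamma$ for all $\gamma$.
\item $U_\gamma$ is a normal fine measure on $\mathcal P_{\kappa_\gamma}(H_\gamma)$, where $H_\gamma$ is a transitive set with $\fs\res\gamma\in H_\gamma$.
\end{enumerate}
Let $\mu(\fs)$ be the least regular cardinal that is at least as large as every $\mu_\gamma$.
\end{defn}

Any $I$ and $\langle\mu_\gamma:\gamma<\ell\rangle$ satisfying (1) and (2) can be completed to a system, by choosing $H_\gamma$ and $U_\gamma$ recursively.
We add a superscript to the components of a system when necessary.

Given $\fs$ and $0<\gamma<\ell$, let $j_\gamma:V\to M_\gamma$ be the ultrapower by $U_\gamma$.
The model $M_\gamma$ is closed under sequences of length $|H_\gamma|$, and $j_\gamma(\kappa_\gamma)>|H_\gamma|$.
Also $j_\gamma$ fixes $\langle\kappa_\beta:\beta<\gamma\rangle$.
Hence, in $M_\gamma$, the triple $\fs\res\gamma$ is a system of length $\gamma$ and has rank below $j_\gamma(\kappa_\gamma)$.

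\begin{defn}
Let $0<\gamma<\eta$. A {\em $\gamma$-object} is a pair $x=\langle\ft_x,\pi_x\rangle$, where $\ft_x\in V_{\kappa_\gamma}$ is a system of length $\gamma$ and $\pi_x$ is an injection from a set of ordinals into $I^{\ft_x}$.
We write $\dom(x)$, $x(\xi)$ and $f\oplus x$ for $\dom(\pi_x)$, $\pi_x(\xi)$ and $f\oplus\pi_x$, and we put $x\res d=\langle\ft_x,\pi_x\res d\rangle$.
Let $\OB_\gamma(d)$ be the set of $\gamma$-objects whose domain is contained in $d$.

For a $\beta$-object $y$ with $\beta<\gamma$, we write $y\prec x$ if $\dom(y)\subseteq\dom(x)$.
The object $x$ acts on functions $f$, on objects $y\prec x$, and on sets $A$ of $\beta$-objects by
\[
x\cdot f=f\circ\pi_x^{-1},\qquad x\cdot y=\langle\ft_y,x\cdot\pi_y\rangle,\qquad x\cdot A=\{x\cdot y:y\in A,\ y\prec x\}.
\]
\end{defn}

Note that a $\gamma$-object has a domain of size less than $\kappa_\gamma$ and takes values below $\kappa_\gamma$.

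\begin{defn}
For a system $\fs$, $0<\gamma<\ell$ and $d\subseteq I$, let
\[
\mc_\gamma(d)=\langle\fs\res\gamma,(j_\gamma\res d)^{-1}\rangle,\qquad
E_\gamma(d)=\{A\subseteq\OB_\gamma(d):\mc_\gamma(d)\in j_\gamma(A)\}.
\]
\end{defn}

We have seen that $\mc_\gamma(d)\in j_\gamma(\OB_\gamma(d))$.
Equivalently, $E_\gamma(d)$ is the image of $U_\gamma$ under the map $X\mapsto\langle c_X(\fs\res\gamma),c_X\res(d\cap X)\rangle$, where $c_X$ is the transitive collapse of the elementary substructure $X$ of $H_\gamma$.
It follows that $M_\gamma$ computes $E_\beta(d)$ correctly from $\fs\res\gamma$ for all $0<\beta<\gamma$.

\begin{lemma}\label{measures}
Let $0<\gamma<\ell$ and $d\subseteq I$.
\begin{enumerate}
\item $E_\gamma(d)$ is a $\kappa_\gamma$-complete ultrafilter, and $\{x:\xi\in\dom(x)\}\in E_\gamma(d)$ for every $\xi\in d$.
\item If $d\subseteq d'\subseteq I$ and $A\in E_\gamma(d)$, then the {\em lift} $\{x\in\OB_\gamma(d'):x\res d\in A\}$ of $A$ belongs to $E_\gamma(d')$.
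\item Let $0<\beta<\gamma$ and $e\subseteq d$. The members of $j_\gamma(\OB_\beta(e))$ that are $\prec\mc_\gamma(d)$ are exactly the $j_\gamma(y)$ for $y\in\OB_\beta(e)$, and $\mc_\gamma(d)\cdot j_\gamma(y)=y$.
\item With $\beta$ and $e$ as in (3), let $B_y\in E_\gamma(d)$ for each $y\in\OB_\beta(e)$. Then the diagonal intersection $\{x:x\in B_y\text{ for all }y\in\OB_\beta(e)\text{ with }y\prec x\}$ belongs to $E_\gamma(d)$.
\item If $|d|<\mu_\gamma$, then $|\OB_\gamma(d)|<\mu_\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Items (1) and (2) are immediate from the definition.
If $y\in\OB_\beta(e)$, then $|\pi_y|<\kappa_\beta$, and $j_\gamma$ fixes $\ft_y$ and the values of $\pi_y$.
So $j_\gamma(y)=\langle\ft_y,\pi_y\circ j_\gamma^{-1}\rangle$.
Conversely, let $y\in j_\gamma(\OB_\beta(e))$ with $y\prec\mc_\gamma(d)$.
Then $\ft_y\in V_{\kappa_\beta}$, and $\dom(y)$ is a subset of $j_\gamma[e]$ of size less than $\kappa_\beta$.
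So $y$ is the image under $j_\gamma$ of $\langle\ft_y,\pi_y\circ j_\gamma\rangle$.
This proves (3), and (4) follows.
For (5), note that $|\OB_\gamma(d)|\leq(|d|+\kappa_\gamma)^{<\kappa_\gamma}$.
\end{proof}

\section{the forcing}\label{forcing}

\begin{defn}
Let $\fs$ be a system of length $\ell$ and let $\alpha<\ell$.
A {\em pre-block for $\fs$ on $[\alpha,\ell)$} is a triple
\[
b=\langle\fs,\langle f_\gamma:\alpha\leq\gamma<\ell\rangle,\langle A_\gamma:\alpha<\gamma<\ell\rangle\rangle
\]
such that
\begin{enumerate}
\item $f_\gamma:d_\gamma\to\kappa_\gamma$, where $d_\gamma\subseteq I$ and $|d_\gamma|<\mu_\gamma$;
\item $d_\beta\subseteq d_\gamma$ whenever $\beta<\gamma$;
\item $A_\gamma\in E_\gamma(d_\gamma)$.
\end{enumerate}
A pre-block $c$ for the same system on the same interval is a {\em direct extension} of $b$, written $c\leq^*b$, if $f^c_\gamma\supseteq f^b_\gamma$ for all $\gamma$, and $x\res d^b_\gamma\in A^b_\gamma$ for all $x\in A^c_\gamma$.
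\end{defn}

For $\alpha<\gamma<\ell$, the restriction $b\res\gamma$ is a pre-block for $\fs\res\gamma$ on $[\alpha,\gamma)$.
For $x\in A_\gamma$ put
\begin{align*}
b\dn{x}&=\langle\ft_x,\ \langle x\cdot f_\beta:\alpha\leq\beta<\gamma\rangle,\ \langle x\cdot A_\beta:\alpha<\beta<\gamma\rangle\rangle,\\
b\up{x}&=\langle\fs,\ \langle f_\gamma\oplus x\rangle\cat\langle f_\delta:\gamma<\delta<\ell\rangle,\ \langle\{z\in A_\delta:x\prec z\}:\gamma<\delta<\ell\rangle\rangle.
\end{align*}
By Lemma \ref{measures}(1), $b\up{x}$ is a pre-block on $[\gamma,\ell)$.

\begin{defn}
By recursion on $\ell$, a pre-block $b$ on $[\alpha,\ell)$ is a {\em block} if for all $\gamma\in(\alpha,\ell)$ and $x\in A_\gamma$,
\begin{itemize}
\item[(B1)] $b\dn{x}$ is a block for $\ft_x$ on $[\alpha,\gamma)$;
\item[(B2)] $x(\xi)\neq f_\gamma(\xi)$ for every $\xi\in\dom(x)$.
\end{itemize}
\end{defn}

The point of (B2) is that $\pi_x$ can be recovered from $f_\gamma$ and $f_\gamma\oplus x$.
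By the closure of $M_\gamma$, the blocks for $\fs\res\gamma$ and the relation $\leq^*$ between them are the same in $V$ and in $M_\gamma$.

\begin{lemma}\label{identities}
Let $b$ be a block and let $x\in A_\gamma$.
\begin{enumerate}
\item If $\beta<\gamma$, $y\in A_\beta$ and $y\prec x$, then
\[
(b\dn{x})\dn{x\cdot y}=b\dn{y},\qquad (b\dn{x})\up{x\cdot y}=(b\up{y})\dn{x},\qquad b\up{x}=(b\up{y})\up{x}.
\]
\item $b\up{x}$ is a block.
\item If $c\leq^*b$ is a block, $x'\in A^c_\gamma$ and $x'\res d^b_\gamma=x$, then $c\dn{x'}\leq^*b\dn{x}$ and $c\up{x'}\leq^*b\up{x}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $\pi_x$ is injective and $y\prec x$, we have $(x\cdot y)\cdot(x\cdot f)=y\cdot f$ for every $f$, and $x\cdot(f_\beta\oplus y)=(x\cdot f_\beta)\oplus(x\cdot y)$.
For objects $z,w\prec x$ we have $z\prec w$ if and only if $x\cdot z\prec x\cdot w$.
These facts and the transitivity of $\prec$ give the three equations.

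(2) We use induction on $\ell$.
Let $\delta>\gamma$ and $z\in A_\delta$ with $x\prec z$.
By (1), $(b\up{x})\dn{z}=(b\dn{z})\up{z\cdot x}$, which is a block by the induction hypothesis.
Clause (B2) is inherited from $b$.

(3) For $\beta<\gamma$ we have $d^b_\beta\subseteq d^b_\gamma$, so $x'\cdot f^c_\beta\supseteq x'\cdot f^b_\beta=x\cdot f^b_\beta$.
If $y\in A^c_\beta$ and $y\prec x'$, then the restriction of $x'\cdot y$ to $\pi_x[d^b_\beta]$ is $x\cdot(y\res d^b_\beta)\in x\cdot A^b_\beta$.
For the upper parts, $f^c_\gamma\oplus x'\supseteq f^b_\gamma\oplus x$, and $x'\prec z$ implies $x\prec z\res d^b_\delta$ for $z\in A^c_\delta$.
\end{proof}

\begin{lemma}\label{shrink}
Let $b$ be a pre-block on $[\alpha,\ell)$.
\begin{enumerate}
\item $j_\gamma(b)\dn{\mc_\gamma(d_\gamma)}=b\res\gamma$ for $\alpha<\gamma<\ell$.
\item $b$ can be made into a block by shrinking the sets $A_\gamma$. If an initial segment of $b$ is already a block, it need not be changed.
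\item Let $\mathcal B$ be a nonempty set of at most $\kappa_\alpha$ blocks for $\fs$ on $[\alpha,\ell)$, whose functions are pairwise compatible at each coordinate. Then some block is a direct extension of every member of $\mathcal B$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $\beta<\gamma$, the values of $f_\beta$ are fixed by $j_\gamma$ and $d_\beta\subseteq d_\gamma$, so $\mc_\gamma(d_\gamma)\cdot j_\gamma(f_\beta)=f_\beta$.
By Lemma \ref{measures}(3), $\mc_\gamma(d_\gamma)\cdot j_\gamma(A_\beta)=A_\beta$.

(2) Shrink by recursion on $\gamma$.
Once $b\res\gamma$ is a block, (1) shows that (B1) holds for $E_\gamma(d_\gamma)$-almost all $x$.
So does (B2), because for $\xi\in d_\gamma$,
\[
\mc_\gamma(d_\gamma)(j_\gamma(\xi))=\xi\geq\kappa_\gamma>f_\gamma(\xi)=j_\gamma(f_\gamma)(j_\gamma(\xi)).
\]

(3) Take the unions of the functions, intersect the lifts of the measure-one sets, and apply (2).
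This is possible since $\mu_\gamma>\kappa_\alpha$ is regular for $\gamma\geq\alpha$, and $\kappa_\gamma>\kappa_\alpha$ for $\gamma>\alpha$.
\end{proof}

\begin{defn}
A {\em condition} is a finite sequence $p=\langle b_0,\dots,b_k\rangle$ of blocks on consecutive intervals $[\alpha_0,\alpha_1),\dots,[\alpha_k,\alpha_{k+1})$, such that the system of $b_i$ belongs to $V_{\kappa_{\alpha_{i+1}}}$ for $i<k$.
We say that $p$ {\em starts at} $\alpha_0$, and we put $\supp(p)=\{\alpha_0,\dots,\alpha_k\}$.
The symbols $f^p_\gamma$, $d^p_\gamma$ and $A^p_\gamma$ refer to the block whose interval contains $\gamma$.

We write $q\leq^*p$ if $q$ is obtained by replacing each block of $p$ by a block that directly extends it.
If $x\in A^p_\gamma$ and $b$ is the block containing $\gamma$, the {\em one-step extension} $p+x$ is obtained by replacing $b$ by the two blocks $b\dn{x},b\up{x}$.
We write $q\leq p$ if $q$ is obtained from $p$ by finitely many {\em moves}, each of which is a direct extension or a one-step extension.
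Let $\PP_p=\{q:q\leq p\}$.
\end{defn}

We identify a block $b$ with the condition $\langle b\rangle$.
The following facts are immediate, since a move acts on each block separately.
\begin{itemize}
\item If $p=r\cat s$ and $s$ starts at $\gamma$, then $\PP_p\cong\PP_r\times\PP_s$ and $\PP_r\in V_{\kappa_\gamma}$. We allow $r$ to be empty, and then $\PP_r$ is trivial.
\item If $q\leq p$ and $\supp(q)=\supp(p)$, then $q\leq^*p$.
\item If $q\leq p$, then the last blocks of $p$ and $q$ have the same system, and $f^q_\gamma\supseteq f^p_\gamma$ for $\gamma>\max\supp(q)$.
\end{itemize}
By Lemma \ref{shrink}(3), if $p$ starts at $\alpha$, then every $\leq^*$-decreasing sequence in $\PP_p$ of length at most $\kappa_\alpha$ has a $\leq^*$-lower bound.

\begin{lemma}\label{antichain}
If $q\leq p$ and $\gamma\in\supp(q)\setminus\supp(p)$, then there is a unique $x\in A^p_\gamma$ with $q\leq p+x$.
Consequently $\langle p+x:x\in A^p_\gamma\rangle$ is a maximal antichain in $\PP_p$.
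\end{lemma}

\begin{proof}
We may assume that $p$ is a block $b$.
By Lemma \ref{identities}(1), whenever $\beta<\delta$, $y\in A_\beta$, $z\in A_\delta$ and $y\prec z$, we have
\begin{equation}\label{commute}
(b+y)+z=(b+z)+z\cdot y.
\end{equation}

Existence is proved for all blocks simultaneously, by induction on the number of moves leading to $q$.
If the first move is a direct extension $c\leq^*b$, then $q\leq c+x'$ for some $x'$, and Lemma \ref{identities}(3) applies.
Suppose that the first move gives $b+y$ with $y\in A_\beta$.
If $\beta=\gamma$ we are done.
If $\beta<\gamma$, the induction hypothesis for $b\up{y}$ gives $x\in A_\gamma$ with $y\prec x$ and $q\leq(b+y)+x$.
If $\beta>\gamma$, the induction hypothesis for $b\dn{y}$ gives $x\in A_\gamma$ with $x\prec y$ and $q\leq(b+y)+y\cdot x$.
In both cases $q\leq b+x$ by \eqref{commute}.

Uniqueness is proved by induction on the length of the system.
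Suppose that $q\leq b+x$ and $q\leq b+x'$ with $x,x'\in A_\gamma$, and let $\delta=\max\supp(q)$.
If $\delta=\gamma$, then $f^q_\gamma$ extends both $f_\gamma\oplus x$ and $f_\gamma\oplus x'$, so $\pi_x=\pi_{x'}$ by (B2).
Moreover $\ft_x$ and $\ft_{x'}$ both equal the system of the block of $q$ that ends at $\gamma$.
So $x=x'$.
If $\delta>\gamma$, existence and \eqref{commute} give $z,z'\in A_\delta$ such that $x\prec z$, $x'\prec z'$, and $q$ extends both $(b+z)+z\cdot x$ and $(b+z')+z'\cdot x'$.
The first case shows that $z=z'$.
The induction hypothesis for $b\dn{z}$ gives $z\cdot x=z\cdot x'$, and so $x=x'$.

The last statement follows, since every condition in $\PP_p$ has an extension with $\gamma$ in its support.
\end{proof}

\begin{lemma}[Integration]\label{integration}
Let $c$ be a block and let $A\subseteq A^c_\gamma$ belong to $E_\gamma(d^c_\gamma)$.
For $x\in A$ let $t(x)\leq^*c\dn{x}$ be a block.
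Then there is a block $c'\leq^*c$ such that every $x\in A^{c'}_\gamma$ satisfies $x\res d^c_\gamma\in A$ and $c'\dn{x}=t(x\res d^c_\gamma)$.
\end{lemma}

\begin{proof}
Let $e=j_\gamma(t)(\mc_\gamma(d^c_\gamma))$.
By Lemma \ref{shrink}(1), $e$ is a block and $e\leq^*c\res\gamma$.
Form a pre-block $c'$ with $c'\res\gamma=e$ as follows.
For $\delta\geq\gamma$, add the set $\bigcup_{\beta<\gamma}d^e_\beta$, which has size less than $\mu_\gamma$, to the domain of $f^c_\delta$, give the new points the value $0$, and lift $A^c_\delta$.
By Lemma \ref{shrink}(1) again,
\[
j_\gamma(c')\dn{\mc_\gamma(d^{c'}_\gamma)}=e=j_\gamma(t)(\mc_\gamma(d^c_\gamma)).
\]
So the conclusion holds for $E_\gamma(d^{c'}_\gamma)$-almost all $x$.
Shrink $A^{c'}_\gamma$ accordingly, and apply Lemma \ref{shrink}(2) without changing $e$.
\end{proof}

\section{the prikry property}\label{prikry}

\begin{lemma}\label{reduce}
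Let $b$ be a block on $[\alpha,\ell)$, let $O\subseteq\PP_b$ be open, and let $\alpha<\gamma<\ell$.
There is a block $c\leq^*b$ such that for all $x\in A^c_\gamma$ and $r\leq c\dn{x}$,
\begin{center}
if $r\cat s\in O$ for some $s\leq^*c\up{x}$, then $r\cat c\up{x}\in O$.
\end{center}
\end{lemma}

\begin{proof}
We build, for $\gamma\leq\delta<\ell$, increasing continuous sequences of functions $f^i_\delta$, starting from $f^0_\delta=f^b_\delta$.
At each step the domains will be increasing in $\delta$.
The construction has $\kappa_\gamma$ rounds.
If $d$ is the domain of the $\gamma$th function at the start of a round, then during this round we treat, one at a time, all pairs $(x,r)\in\OB_\gamma(d)\times V_{\kappa_\gamma}$ that were not treated before.

Suppose that $(x,r)$ is treated at step $i$.
Ask whether there is a block $s$ for $\fs$ on $[\gamma,\ell)$ such that
\[
r\cat s\in O,\qquad f^s_\gamma\supseteq f^i_\gamma\oplus x,\qquad f^s_\delta\supseteq f^i_\delta\ \text{ for }\delta>\gamma.
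\]
If not, change nothing.
If so, choose one, call it $s_{x,r}=s$, and put
\[
f^{i+1}_\gamma=f^s_\gamma\oplus(f^i_\gamma\res\dom(x)),\qquad f^{i+1}_\delta=f^s_\delta\ \text{ for }\delta>\gamma.
\]
Then $f^{i+1}_\gamma\supseteq f^i_\gamma$ and $f^{i+1}_\gamma\oplus x=f^s_\gamma$.

By Lemma \ref{measures}(5), each round has fewer than $\mu_\gamma$ steps.
Since $\mu_\gamma>\kappa_\gamma$ is regular, so does the whole construction.
As $\mu_\gamma\leq\mu_\delta$, the $\delta$th function always has size less than $\mu_\delta$.
Let $f^*_\delta$ be the final functions, with domains $d^*_\delta$.
Objects have domains of size less than $\kappa_\gamma$, so every pair in $\OB_\gamma(d^*_\gamma)\times V_{\kappa_\gamma}$ has been treated.

For $\delta>\gamma$ and $x\in\OB_\gamma(d^*_\gamma)$, let $B_{x,\delta}$ be the intersection of the lifts to $d^*_\delta$ of $A^b_\delta$ and of all the sets $A^{s_{x,r}}_\delta$ for which $s_{x,r}$ is defined.
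There are at most $\kappa_\gamma$ of these, so $B_{x,\delta}\in E_\delta(d^*_\delta)$.
Let $A^*_\delta$ be the intersection of the lift of $A^b_\delta$ with the diagonal intersection of the $B_{x,\delta}$, and let $A^*_\gamma$ be the lift of $A^b_\gamma$.
Extend $b\res\gamma$ by the $f^*_\delta$ and $A^*_\delta$, and shrink the result to a block $c\leq^*b$.
By construction, $c\up{x}\leq^*s_{x,r}$ whenever $x\in A^c_\gamma$ and $s_{x,r}$ is defined.

Now let $x\in A^c_\gamma$, $r\leq c\dn{x}$ and $s\leq^*c\up{x}$ with $r\cat s\in O$.
Then $r\in V_{\kappa_\gamma}$, and $s$ shows that the answer was positive when $(x,r)$ was treated.
Hence $r\cat c\up{x}\leq r\cat s_{x,r}\in O$.
\end{proof}

Let $O\subseteq\PP_p$ be open and let $q\leq p$.
We say that $q$ {\em settles $O$ negatively} if no extension of $q$ is in $O$.
We say that $q$ {\em settles $O$ positively} if there is a finite set $a$ of coordinates of $q$ such that every $u\leq q$ with $a\subseteq\supp(u)$ is in $O$.
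Both properties pass to direct extensions.

\begin{thm}[Strong Prikry property]\label{strong}
For every condition $p$ and open $O\subseteq\PP_p$, some $q\leq^*p$ settles $O$.
\end{thm}

\begin{proof}
We first treat a block $b$ on $[\alpha,\ell)$, by induction on $\ell$.
Suppose that no direct extension of $b$ settles $O$ positively.
In particular, no direct extension of $b$ is in $O$.
It suffices to prove the following: for each $\gamma\in(\alpha,\ell)$, every $c\leq^*b$ has a direct extension $c'$ such that no $u\leq c'$ with $\max\supp(u)=\gamma$ is in $O$.
Indeed, since $\ell<\kappa_0$, we can then handle all $\gamma$ in turn and take a $\leq^*$-lower bound, which settles $O$ negatively.

By passing to a direct extension, we may assume that $c$ satisfies the conclusion of Lemma \ref{reduce} for $\gamma$.
For $x\in A^c_\gamma$ let
\[
O_x=\{r\leq c\dn{x}:r\cat c\up{x}\in O\}.
\]
By the induction hypothesis, choose $t(x)\leq^*c\dn{x}$ settling $O_x$.
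There is a measure-one set $A\subseteq A^c_\gamma$ on which the answer is always negative, or always positive with the same witness $a$.
Let $c'$ be given by Lemma \ref{integration}.

By Lemmas \ref{antichain} and \ref{identities}(3), each $u\leq c'$ with $\gamma\in\supp(u)$ has the form $r\cat s$, where $r\leq t(x)$ and $s\leq c\up{x}$ for some $x\in A$.
Suppose that the answer on $A$ is positive.
If $a\subseteq\supp(u)$, then $r\in O_x$, and so $u\in O$.
Thus $a\cup\{\gamma\}$ witnesses that $c'$ settles $O$ positively, a contradiction.
So the answer is negative.
If $\max\supp(u)=\gamma$, then $s\leq^*c\up{x}$, and $u\in O$ would give $r\in O_x$ by Lemma \ref{reduce}.
Hence $c'$ is as required.

For general $p$ we use induction on the number of blocks.
Write $p=r\cat s$, where $s$ is the last block and starts at $\gamma$.
Since $|\PP_r|<\kappa_\gamma$, there is $s^*\leq^*s$ that settles $\{u\leq s:r'\cat u\in O\}$ for every $r'\leq r$.
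For each finite set $a$ of coordinates of $s$, consider the open set
\[
O^a=\{r'\leq r:r'\cat u\in O\text{ for all }u\leq s^*\text{ with }a\subseteq\supp(u)\}.
\]
There are fewer than $\kappa_0$ such sets, so some $r^*\leq^*r$ settles all of them.
If it settles some $O^a$ positively, then $r^*\cat s^*$ settles $O$ positively.
Otherwise $r^*\cat s^*$ settles $O$ negatively, because $r'\cat u\in O$ with $u\leq s^*$ implies that $r'\in O^a$ for some $a$.
\end{proof}

\begin{coll}\label{nonew}
Every $\PP_p$ has the Prikry property.
If $p=r\cat s$ and $s$ starts at $\gamma$, then every subset of $\kappa_\gamma$ in an extension by $\PP_p$ belongs to the corresponding extension by $\PP_r$.
\end{coll}

\begin{proof}
A condition that settles $\{u:u\Vdash\varphi\}$ decides $\varphi$.
Together with the closure of $\leq^*$, this shows that $\PP_s$ adds no subsets of $\kappa_\gamma$.
Since $|\PP_r|<\kappa_\gamma$, it adds no subsets of $\kappa_\gamma\times\PP_r$ either, and these suffice as $\PP_r$-names for subsets of $\kappa_\gamma$.
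\end{proof}

\section{cardinal preservation}\label{cardinals}

In this section and the next, $\fs$ is a system of limit length $\ell$, $b$ is a block for $\fs$ on $[0,\ell)$, and $G$ is generic for $\PP=\PP_b$.
Put $\bar\kappa=\bar\kappa_\ell$ and $\mu=\mu(\fs)$.
Then $\bar\kappa$ is singular and $\bar\kappa<\mu\leq\cf(|I|)$, so $|I|^{<\mu}=|I|$.

\begin{lemma}\label{cc}
$\PP$ is $\mu^+$-c.c., and $|\PP|\leq|I|$.
\end{lemma}

\begin{proof}
The part of a condition before its last block lies in $V_{\bar\kappa}$.
The functions of the last block form a partial function from $\ell\times I$ to $\bar\kappa$ of size less than $\mu$.
By the $\Delta$-system lemma, among $\mu^+$ conditions there are two with the same part before the last block and with compatible functions in the last block.
They are compatible by Lemma \ref{shrink}(3).
For the size, once the functions are given, Lemma \ref{measures}(5) leaves at most $\mu^{|\ell|}=\mu$ choices for the measure-one sets.
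\end{proof}

\begin{lemma}\label{low}
$\PP$ adds no subsets of $\kappa_0$, and for each $\gamma<\ell$ it preserves the regular cardinals in $[\kappa_\gamma,\kappa_{\gamma+1}]$.
In $V[G]$, $\bar\kappa$ is a strong limit cardinal.
\end{lemma}

\begin{proof}
The first assertion is a case of Corollary \ref{nonew}.
Given $\gamma$, the generic contains a condition $r\cat c\cat s$, where $c$ is a block on $[\gamma,\gamma+1)$ for some system $\ft\in V_{\kappa_{\gamma+1}}$.
All subsets of $\kappa_{\gamma+1}$ in $V[G]$ lie in the extension by $\PP_r\times\PP_c$.
The poset $\PP_c$ consists of the partial functions from $I^\ft$ to $\kappa_\gamma$ of size less than $\mu^\ft_\gamma$ that extend $f^c_\gamma$.
By GCH it preserves all cofinalities.
Since $|\PP_r|<\kappa_\gamma$, the product preserves the regular cardinals from $\kappa_\gamma$ on.
The product has size less than $\kappa_{\gamma+1}$, so $2^{\kappa_{\gamma+1}}<\bar\kappa$ in $V[G]$.
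\end{proof}

For $p\in G$ and $\max\supp(p)<\gamma<\ell$, let $x^p_\gamma$ be the unique $x\in A^p_\gamma$ with $p+x\in G$.
It exists by Lemma \ref{antichain}.
We say that $p$ {\em mentions} $\xi$ if $\xi\in d^p_\gamma$ for all $\gamma>\max\supp(p)$.

\begin{lemma}\label{generic}
For each $\xi\in I$ there is $t_\xi\in\prod_{\gamma<\ell}\kappa_\gamma$ in $V[G]$ with the following property.
If $p\in G$ mentions $\xi$, then for all large enough $\gamma$ we have $\xi\in\dom(x^p_\gamma)$ and $x^p_\gamma(\xi)=t_\xi(\gamma)$.
\end{lemma}

\begin{proof}
Let $q\leq p$ be in $G$ and let $\gamma>\max\supp(q)$.
By Lemma \ref{antichain}, $q+x^q_\gamma\leq p+x^p_\gamma$.
So $f^q_\gamma\oplus x^q_\gamma\supseteq f^p_\gamma\oplus x^p_\gamma$, while $f^q_\gamma\supseteq f^p_\gamma$.
By (B2),
\begin{equation}\label{cohere}
\pi_{x^p_\gamma}=\pi_{x^q_\gamma}\res d^p_\gamma.
\end{equation}
By density there is $p_\xi\in G$ such that $\xi\in\dom(x)$ whenever $\gamma>\max\supp(p_\xi)$ and $x\in A^{p_\xi}_\gamma$.
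Put $t_\xi(\gamma)=x^{p_\xi}_\gamma(\xi)$ for these $\gamma$, and $t_\xi(\gamma)=0$ for the others.
Given $p\in G$ that mentions $\xi$, apply \eqref{cohere} to a common extension of $p$ and $p_\xi$ in $G$.
\end{proof}

\begin{lemma}\label{predense}
Let $p\in\PP$ and $\rho<\bar\kappa$, and let $D_i$ be dense open for $i<\rho$.
There are $q\leq p$ and $Z\subseteq\PP$ such that $|Z|<\mu$ and each $Z\cap D_i$ is predense below $q$.
\end{lemma}

\begin{proof}
By extending $p$, assume that $p=r\cat s$, where $s$ is a block starting at some $\gamma$ with $\rho<\kappa_\gamma$.
Choose $s^*\leq^*s$ that settles $\{u\leq s:r'\cat u\in D_i\}$ for all $i<\rho$ and $r'\leq r$.
Let $q=r\cat s^*$.
Let $Z$ consist of all $r'\cat v$, where $r'\leq r$ and $v$ is obtained from $s^*$ by finitely many one-step extensions.
Each object used in these extensions belongs to $\bigcup_\delta A^{s^*}_\delta$ or to $V_{\bar\kappa}$, so $|Z|<\mu$.

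Suppose that $r'\cat u\leq q$ is in $D_i$.
Then $s^*$ settles the corresponding set positively, with some witness $a$.
Extend $u$ to $u'$ with $a\subseteq\supp(u')$.
Repeated use of Lemma \ref{antichain} gives $v\geq u'$, obtained from $s^*$ by one-step extensions, with $a\subseteq\supp(v)$.
So $r'\cat u'\leq r'\cat v\in Z\cap D_i$.
\end{proof}

\begin{thm}\label{successor}
In $V[G]$ the successor of $\bar\kappa$ is $\mu$, and every regular cardinal of $V$ from $\mu$ on remains regular.
\end{thm}

\begin{proof}
Let $\beta<\ell$ and let $e\subseteq I$ be a set in $V$ with $|e|<\mu_\beta$.
We can extend any condition so that its last block starts at or above $\beta$, and then add $e$ to the domains of that block.
So some $p\in G$ mentions every member of $e$.
By Lemma \ref{generic}, $e\subseteq\bigcup_\gamma\dom(x^p_\gamma)$, and hence $|e|\leq\bar\kappa$ in $V[G]$.
Thus every ordinal below $\nu=\sup_\beta\mu_\beta$ has size at most $\bar\kappa$ in $V[G]$.
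If $\nu<\mu$, then $\cf(\nu)\leq\ell$ and $\mu=\nu^+$, and $\nu$ has size $\bar\kappa$ in $V[G]$ as well.

Consequently, if $\mu$ were not regular in $V[G]$, its cofinality would be less than $\bar\kappa$.
But by Lemma \ref{predense}, every sequence of ordinals of length less than $\bar\kappa$ in $V[G]$ is covered by a set in $V$ of size less than $\mu$.
So $\mu$ remains regular.
The larger regular cardinals are preserved by Lemma \ref{cc}.
\end{proof}

\section{blowing up power sets}\label{power}

\begin{thm}\label{powerthm}
In $V[G]$, $2^{\bar\kappa}=|I|^V$.
\end{thm}

\begin{proof}
By Theorem \ref{successor}, $|I|^V$ remains a cardinal.
If $\xi\neq\xi'$ are in $I$, then some $p\in G$ mentions both.
Objects are injective, so Lemma \ref{generic} shows that $t_\xi(\gamma)\neq t_{\xi'}(\gamma)$ for all large $\gamma$.
Hence $2^{\bar\kappa}\geq|I|$.

Since $\bar\kappa$ is a strong limit cardinal in $V[G]$, for the other inequality it is enough to count the functions $h:\ell\to\bar\kappa$.
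Fix a name for such an $h$, and let $D_i$ be the set of conditions deciding its value at $i$.
By Lemma \ref{predense} and density, there is $Z\in V$ of size less than $\mu$ such that $G\cap Z\cap D_i\neq\emptyset$ for all $i<\ell$.
For $z\in Z\cap D_i$, let $F(i,z)$ be the value that $z$ decides.
Then $h$ is determined by $F$ and $G$.
The function $F$ is in $V$ and is a subset of $\ell\times\PP\times\bar\kappa$ of size less than $\mu$.
By Lemma \ref{cc}, there are at most $|I|^{<\mu}=|I|$ such sets in $V$.
\end{proof}

\section{unavoidable collapses}\label{below}

We begin with a standard counting argument, which does not use GCH.
Compare \cite{cummings1997}.

\begin{lemma}\label{branches}
Let $\kappa$ be a singular strong limit cardinal and let $\zeta$ be a limit ordinal.
Suppose that $\mathcal F$ is a set of more than $\kappa$ functions with domain $\zeta$, and that $T=\bigcup_{\gamma<\zeta}\mathcal F\res\gamma$ has size at most $\kappa$.
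Then $\cf(\zeta)=\cf(\kappa)$.
\end{lemma}

\begin{proof}
Write $T$ as an increasing union of sets $X_\beta$, $\beta<\cf(\kappa)$, each of size less than $\kappa$.
If $\cf(\zeta)\neq\cf(\kappa)$, then every member of $\mathcal F$ has cofinally many initial segments in a single $X_\beta$, and so is the union of a subset of $X_\beta$.
This gives $|\mathcal F|\leq\sum_\beta2^{|X_\beta|}\leq\kappa$.
\end{proof}

\begin{defn}
Let $Y$ be a set of functions whose domain is a limit ordinal $\gamma$.
We call $Y$ {\em free} if there is $r:Y\to\gamma$ such that any two distinct $t,u\in Y$ have distinct restrictions to $\max\{r(t),r(u)\}$.
For a cardinal $\chi$, we call $Y$ {\em $\chi$-almost free} if either $Y$ is free, or $\cf(\gamma)<\chi$ and $Y$ is the union of a $\subseteq$-increasing sequence of length $\cf(\gamma)^+$ of free sets.

For regular $\lambda>\chi$, a {\em $(\chi,\lambda)$-family} is a set $\mathcal F\subseteq{}^\lambda\lambda$ of size $\lambda^+$ such that $\mathcal F\res\gamma$ is $\chi$-almost free for every limit $\gamma<\lambda$.
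\end{defn}

\begin{thm}\label{obstruction}
Suppose that $\eta>\omega$, that $\lambda>\kappa$ is regular, and that there is a $(\kappa,\lambda)$-family in $V$.
Let $W\supseteq V$ be a model of ZFC in which $\kappa$ is a strong limit cardinal of cofinality $\eta$ and $\kappa^+=(\lambda^+)^V$.
Then for a club of $\alpha<\eta$ in $W$ there is a $V$-regular $\rho\in(\bar\kappa_\alpha,\kappa)$ such that
\[
\cf^W((\rho^+)^V)=(\bar\kappa_\alpha^+)^W.
\]
In particular, $\rho$ or $(\rho^+)^V$ is collapsed in $W$.
\end{thm}

\begin{proof}
Let $\mathcal F$ be the family and let $T=\bigcup_{\gamma<\lambda}\mathcal F\res\gamma$.
By GCH, $|T|\leq\lambda$ in $V$.
We now work in $W$, where $|T|\leq\kappa<|\mathcal F|$.
By Lemma \ref{branches}, $\cf(\lambda)=\eta$.
Fix an increasing continuous sequence $\langle\gamma_\alpha:\alpha<\eta\rangle$ cofinal in $\lambda$ and a surjection $e:\kappa\to T$.
Let $\alpha$ range over the club of limit ordinals for which $\bar\kappa_\alpha$ is a cardinal.
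Put $X_\alpha=e[\bar\kappa_\alpha]$ and
\[
B_\alpha=\{t\in\mathcal F\res\gamma_\alpha:t\res\gamma_\beta\in X_\alpha\text{ for all }\beta<\alpha\}.
\]
For each $g\in\mathcal F$ we have $g\res\gamma_\alpha\in B_\alpha$ for a club of $\alpha$.

We claim that $|B_\alpha|>\bar\kappa_\alpha$ for a club of $\alpha$.
Otherwise, fix injections $i_\alpha:B_\alpha\to\bar\kappa_\alpha$ for a stationary set of $\alpha$.
By Fodor's lemma, for each $g\in\mathcal F$ the map $\alpha\mapsto i_\alpha(g\res\gamma_\alpha)$ is bounded below $\kappa$ on some unbounded subset of $\eta$.
Its restriction to that set determines $g$.
There are only $\kappa$ bounded partial functions from $\eta$ to $\kappa$, a contradiction.

Fix $\alpha$ with $|B_\alpha|>\bar\kappa_\alpha$.
Suppose that $Y\subseteq\mathcal F\res\gamma_\alpha$ is free, as witnessed by $r$.
For $t\in Y\cap B_\alpha$, let $\beta(t)<\alpha$ be least with $r(t)\leq\gamma_{\beta(t)}$.
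The map $t\mapsto t\res\gamma_{\beta(t)}$ takes values in $X_\alpha$.
It is injective, since two functions $t,u$ with the same image have $\beta(t)=\beta(u)$ and hence agree below $\max\{r(t),r(u)\}$.
So $|Y\cap B_\alpha|\leq\bar\kappa_\alpha$.

It follows that $\mathcal F\res\gamma_\alpha$ is not free.
Hence $\rho=\cf^V(\gamma_\alpha)<\kappa$, and $B_\alpha$ is the union of an increasing sequence of length $(\rho^+)^V$ of sets of size at most $\bar\kappa_\alpha$.
The cofinality of $(\rho^+)^V$ is greater than $\bar\kappa_\alpha$, because $|B_\alpha|>\bar\kappa_\alpha$.
It is not greater than $\bar\kappa_\alpha^+$, because then a subset of $B_\alpha$ of size $\bar\kappa_\alpha^+$ would lie in one term of the union.
This proves the displayed equation.
It implies that $\rho\geq\bar\kappa_\alpha$, and the inequality is strict since $\bar\kappa_\alpha$ is singular in $V$.
Finally, if $\rho$ and $(\rho^+)^V$ were both cardinals in $W$, then $(\rho^+)^V$ would be regular and greater than $\bar\kappa_\alpha^+$ there.
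\end{proof}

It remains to obtain such families together with supercompact cardinals.

\begin{defn}
Let $\lambda>\chi$ be an uncountable regular cardinal.
Apart from a largest element, a condition in $\KK(\chi,\lambda)$ is an injective function $g$ such that
\begin{enumerate}
\item $\dom(g)$ is a nonempty subset of $\lambda^+$ of size less than $\lambda$;
\item $\rge(g)\subseteq{}^{h(g)}\lambda$ for some ordinal $h(g)<\lambda$, the {\em height} of $g$;
\item $\rge(g)\res\gamma$ is $\chi$-almost free for every limit $\gamma\leq h(g)$.
\end{enumerate}
Let $g'\leq g$ if $\dom(g')\supseteq\dom(g)$, $g'(\xi)\supseteq g(\xi)$ for all $\xi\in\dom(g)$, and $\rge(g')\res h(g)=\rge(g)$.
\end{defn}

A proper extension of a condition has greater height.
So the heights in a directed set with no least element are cofinal in a limit ordinal.

\begin{lemma}\label{lower}
Let $D\subseteq\KK(\chi,\lambda)$ be directed, of size less than $\lambda$ and with no least element.
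Let $h$ be the supremum of the heights of its members, and let $\rho=\cf(h)$.
If $|D|\leq\rho$, or if $|D|\leq\rho^+$ and $\rho<\chi$, then $D$ has a lower bound.
\end{lemma}

\begin{proof}
For $\xi\in\bigcup_{g\in D}\dom(g)$, let $g^*(\xi)$ be the union of the $g(\xi)$ with $g\in D$ and $\xi\in\dom(g)$.
By directedness, $g^*$ is injective, its values have length $h$, and $\rge(g^*)\res h(g)=\rge(g)$ for all $g\in D$.
We need only check that $\rge(g^*)$ is $\chi$-almost free.
For this it suffices to show that, for any $\{g_i:i<\rho\}\subseteq D$, the set $\{g^*(\xi):\xi\in\bigcup_i\dom(g_i)\}$ is free.

For $i'\leq i<\rho$ choose a common extension of $g_{i'}$ and $g_i$ in $D$.
Let $h_i<h$ bound the heights of those chosen for $i$.
Put $r(g^*(\xi))=h_i$, where $i$ is least with $\xi\in\dom(g_i)$.
If $\xi\neq\xi'$ have least indices $i\geq i'$, then $g^*(\xi)$ and $g^*(\xi')$ differ below $h_i$, because the common extension is injective.
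\end{proof}

\begin{lemma}\label{kurepa}
If $\lambda^{<\lambda}=\lambda$, then $\KK(\chi,\lambda)$ is ${<}\lambda$-closed and $\lambda^+$-c.c., has size $\lambda^+$, and adds a $(\chi,\lambda)$-family.
\end{lemma}

\begin{proof}
Closure follows from the case $|D|\leq\rho$ of Lemma \ref{lower}, after passing to a cofinal subsequence.
Among $\lambda^+$ conditions there are two that have the same range and agree on their common domain.
A common extension is obtained from their union by appending pairwise distinct ordinals to its values.

We can raise the height of a condition $g$ as much as we like by appending zeros.
At the same time we can add a new $\xi$ to the domain, by assigning to it a member of $\rge(g)$ followed by ones.
The new limit levels are free.
So the generic yields $\lambda^+$ distinct functions from $\lambda$ to $\lambda$.
Their restrictions to any $\gamma<\lambda$ form the set $\rge(g)\res\gamma$, for any $g$ in the generic of height at least $\gamma$.
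\end{proof}

For a successor cardinal $\lambda$ above the least inaccessible cardinal, let $k(\lambda)$ be the supremum of the inaccessible cardinals below $\lambda$.

\begin{thm}\label{families}
There is a class forcing extension which preserves cofinalities, GCH and all supercompact cardinals, and in which there is a $(k(\lambda),\lambda)$-family for every such $\lambda$.
\end{thm}

\begin{proof}
Let $\RR$ be the Easton support iteration that forces with $\KK(k(\lambda),\lambda)$ at each such $\lambda$ and is trivial elsewhere.
We use the standard facts about these iterations; see \cite{cummings2010}.
By induction, with the usual choice of names, the part $\RR_{\leq\nu}$ consisting of the stages up to and including an infinite cardinal $\nu$ has size at most $\nu^+$, it is $\nu^+$-c.c.\ if $\nu$ is regular, and the remainder is forced to be ${<}\nu^+$-closed.
Hence ZFC and all cofinalities are preserved.
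GCH is preserved by counting names, for subsets of $\nu$ when $\nu$ is regular and for functions from $\cf(\nu)$ to $\nu$ when $\nu$ is singular.
The families added by Lemma \ref{kurepa} keep their properties at later stages.

Let $\delta$ be supercompact, let $\sigma\geq\delta$ be regular, and put $\Theta=\sigma^+$.
Let $G$ be generic for $\RR_{\leq\Theta}$.
The remainder adds no subsets of $\Theta$, so it suffices to show that $\delta$ is $\sigma$-supercompact in $V[G]$.
Let $j:V\to M$ witness that $\delta$ is $\Theta^+$-supercompact.
The iteration $j(\RR_{\leq\Theta})$ begins with $\RR_{\leq\Theta}$, and the quotient is ${<}\Theta^+$-closed in $M[G]$, hence in $V[G]$.
We will lift $j$ by forcing with this quotient over $V[G]$.
The measure on $\mathcal P_\delta(\sigma)$ derived from the lifted embedding is a subset of a set of size $\Theta$ in $V[G]$, so by closure it belongs to $V[G]$.

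Let $H$ be $V[G]$-generic for the stages in $(\Theta,j(\delta))$.
We have $j[G]\in M[G]$, and $j(p)\res j(\delta)=p\res\delta$ for $p\in G$.
So we need a condition $m\in M[G][H]$, on the stages above $j(\delta)$, that extends the corresponding part of $j(p)$ for every $p\in G$.
Its support will be the union of the supports of these parts.
This is an Easton set, since $|G|\leq\Theta^+<j(\delta)$.

We define $m(\lambda)$ by recursion on $\lambda$ in this set.
Let $\nu$ be least with $j(\nu)\geq\lambda$.
Then $\nu$ is a cardinal and $\delta<\nu\leq\Theta$.
Work in a generic extension of $M[G][H]$ by the stages in $(j(\delta),\lambda)$, below $m\res\lambda$.
There the set $D=\{j(p)(\lambda):p\in G\}$ is directed.
Since $j(p)(\lambda)$ depends only on $p\res(\nu+1)$, we have $|D|\leq\nu^+$.

We claim that any fewer than $\nu$ members of $D$ have a lower bound in $D$.
Let $\tau\in[\delta,\nu)$ be a cardinal and let $p_i\in G$ for $i<\tau$.
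By closure, the sequence $\langle p_i:i<\tau\rangle$ belongs to $V[G]$, and in fact to $V[G\res(\tau+1)]$.
Over this model the remaining iteration is ${<}\tau^+$-closed.
So its conditions that either extend the part above $\tau$ of every $p_i$, or are incompatible with one of these parts, are dense.
Thus there is $p\in G$ such that, for each $i$, some $q_i\in G\res(\tau+1)$ forces that $p$ extends $p_i$ above $\tau$.
Now $j(\tau)<\lambda$, and our generic contains $j(q_i)$ and $j(p)\res\lambda$.
Hence $j(p)(\lambda)\leq j(p_i)(\lambda)$, which proves the claim.

If $D$ has no least element, the claim shows that the cofinality $\rho$ of the supremum of its heights is at least $\nu$.
So $|D|\leq\rho^+$.
Also $\rho\leq\nu^+<j(\delta)\leq k(\lambda)$, where $k$ is computed in $M$.
By Lemma \ref{lower}, $D$ has a lower bound in every case, and we let $m(\lambda)$ be a name for one.
\end{proof}

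\section{conclusion}\label{conclusion}

We now assemble the results.

\begin{thm}\label{main}
Assume GCH.
Let $\eta$ be an infinite regular cardinal, and let $\kappa$ be the supremum of an increasing sequence $\langle\kappa_\alpha:\alpha<\eta\rangle$ of supercompact cardinals above $\eta$.
Let $\mu>\kappa$ be regular, and if $\mu=\nu^+$ with $\cf(\nu)<\kappa$, assume that $\cf(\nu)=\eta$.
Let $\theta$ be a cardinal with $\cf(\theta)\geq\mu$.
Then there is a $\mu^+$-c.c.\ forcing, with the Prikry property and the strong Prikry property, such that the following hold in every generic extension.
\begin{enumerate}
\item $\kappa$ is a strong limit cardinal of cofinality $\eta$, $\kappa^+=\mu$, and $2^\kappa=\theta$.
\item For each limit $\alpha<\eta$, $\bar\kappa_\alpha$ is a strong limit cardinal, its successor $\mu^*_\alpha$ is below $\kappa_\alpha$, and $2^{\bar\kappa_\alpha}<\kappa_\alpha$.
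\item The cardinals of $V$ that are collapsed are exactly those in $(\kappa,\mu)$ and those in the intervals $(\bar\kappa_\alpha,\mu^*_\alpha)$ for limit $\alpha<\eta$. All other regular cardinals remain regular.
\item If $\eta=\omega$ or $\mu=(\kappa^+)^V$, then all cardinals and cofinalities below $\kappa$ are preserved.
\end{enumerate}
\end{thm}

\begin{proof}
Let $I=[\kappa,\theta)$.
If $\mu$ is not the successor of a cardinal of cofinality below $\kappa$, let $\mu_\gamma=\mu$ for all $\gamma<\eta$.
Otherwise $\mu=\nu^+$ with $\cf(\nu)=\eta$.
In this case choose regular cardinals $\nu_\gamma\geq\kappa_\gamma$ increasing to $\nu$, taking $\nu_\gamma=\kappa_\gamma$ if $\nu=\kappa$, and let $\mu_\gamma=\nu_\gamma^+$.
By GCH, clauses (1) and (2) of Definition \ref{system} hold.
So we obtain a system $\fs$ of length $\eta$ with $\mu(\fs)=\mu$.
By Lemma \ref{shrink}(2), there is a block $b$ for $\fs$ on $[0,\eta)$ whose functions are empty.
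If $\mu=\kappa^+$, we may also assume that every $x\in A^b_\gamma$ satisfies $\mu^{\ft_x}_\beta=\kappa_\beta^+$ for all $\beta<\gamma$, since $\mc_\gamma(\emptyset)$ does.

Force with $\PP_b$, and let $G$ be generic.
The chain condition and the Prikry properties were proved in Lemma \ref{cc}, Theorem \ref{strong} and Corollary \ref{nonew}.
Item (1) follows from Lemma \ref{low} and Theorems \ref{successor} and \ref{powerthm}.

Let $\alpha<\eta$ be a limit ordinal, and let $x\in A^b_\alpha$ be such that $b+x\in G$.
By Corollary \ref{nonew}, $V[G]$ has the same subsets of $\kappa_\alpha$ as its submodel generic for $\PP_{b\dn{x}}$.
We apply Sections \ref{cardinals} and \ref{power} to the system $\ft_x\in V_{\kappa_\alpha}$.
They show that $\bar\kappa_\alpha$ is a strong limit cardinal, that $\mu^*_\alpha=\mu(\ft_x)$, that $2^{\bar\kappa_\alpha}=|I^{\ft_x}|$, and that the regular cardinals in $[\mu^*_\alpha,\kappa_\alpha]$ are preserved.
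This proves (2).
Together with Lemma \ref{low} and Theorem \ref{successor}, it also proves (3).
For (4), there are no limit $\alpha<\eta$ if $\eta=\omega$, and $\mu(\ft_x)=(\bar\kappa_\alpha^+)^V$ if $\mu=\kappa^+$.
\end{proof}

\begin{thm}\label{char}
Assume GCH, and let $\kappa$ be a singular limit of supercompact cardinals, of cofinality $\eta$.
For cardinals $\mu$ and $\theta$, the following are equivalent.
\begin{enumerate}
\item In some forcing extension, $\kappa$ is a strong limit cardinal of cofinality $\eta$, $\kappa^+=\mu$, and $2^\kappa=\theta$.
\item The same holds in an extension by a $\mu^+$-c.c.\ forcing.
\item $\mu>\kappa$ is regular, $\mu$ is not the successor of a cardinal of cofinality below $\eta$, and $\cf(\theta)\geq\mu$.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (2) implies (1).
Let $W$ be an extension as in (1).
Then $\mu$ is regular in $V$, and $\cf^V(\theta)\geq\cf^W(\theta)\geq\mu$ by K\"onig's theorem.
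If $\mu=(\nu^+)^V$, then GCH allows us to apply Lemma \ref{branches} in $W$ to $\mathcal F=({}^\nu2)^V$.
It gives $\cf^W(\nu)=\eta$, so $\cf^V(\nu)\geq\eta$.
This proves (3).

Assume (3).
Theorem \ref{main} gives (2), unless $\mu=\nu^+$ and $\tau=\cf(\nu)$ lies in $(\eta,\kappa)$.
In that case force first with $\Col(\eta,\tau)$.
This forcing is ${<}\eta$-closed and has size $\tau$.
It preserves GCH, the cofinalities above $\tau$ and the supercompact cardinals above $\tau$, and afterwards $\cf(\kappa)=\cf(\nu)=\eta$.
Now apply Theorem \ref{main}.
\end{proof}

The proof shows that in the last case the cofinality of $\tau$ has to change.
So for $\eta=\omega$, Theorem \ref{main} covers exactly the pairs $(\mu,\theta)$ that can be realized without changing cofinalities below $\kappa$.
For uncountable $\eta$, item (4) of Theorem \ref{main} cannot be extended even to $\mu=\kappa^{++}$.

\begin{thm}\label{sharp}
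Assume GCH, and let $\kappa$ be a singular limit of supercompact cardinals, of uncountable cofinality $\eta$.
There is a class forcing extension $V'$, preserving cofinalities, GCH and all supercompact cardinals, with the following property.
Let $\lambda>\kappa$ be regular, with no inaccessible cardinal in $(\kappa,\lambda]$.
Let $W\supseteq V'$ be a model of ZFC in which $\kappa$ is a strong limit cardinal of cofinality $\eta$ and $\kappa^+=(\lambda^+)^{V'}$.
Then the cardinals of $V'$ below $\kappa$ that are collapsed in $W$ are unbounded in $\kappa$.
\end{thm}

\begin{proof}
Let $V'$ be given by Theorem \ref{families}.
Any $\lambda$ as above is a successor cardinal with $k(\lambda)=\kappa$.
Apply Theorem \ref{obstruction} with $V'$ as the ground model.
\end{proof}

If there is an inaccessible cardinal above $\kappa$, we may first cut the universe at the least one.
We then obtain a model in which the conclusion holds for every regular $\lambda>\kappa$.

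\begin{rmk}
\begin{enumerate}
\item In Theorem \ref{main} one may take $|H_\gamma|=\theta^{+\gamma+1}$, so $\kappa_\gamma$ need only be $\theta^{+\gamma+1}$-supercompact.
In particular the theorem applies to the cardinals chosen in \cite{jir2021}, for all $\theta$ below the Woodinized supercompact cardinal used there.
\item Theorem \ref{sharp} concerns the case where $\mu$ is the successor of a regular cardinal, which is the case treated in \cite{jir2021}.
For uncountable $\eta$, we do not know whether the collapses below $\kappa$ can always be avoided when $\mu$ is inaccessible, or is the successor of a singular cardinal above $\kappa$.
\item We also do not know whether Theorem \ref{char} holds for singular limits of strongly compact cardinals.
Our proof uses normality in Lemma \ref{measures}(3), on which both the diagonal intersections and the integration lemma depend.
\end{enumerate}
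\end{rmk}

\end{document}
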